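\documentclass[twocolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Pitwo}{\Pi_2^{\mathrm P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Approximating the disjointness of stabilizer codes within \texorpdfstring{$n^{1/2-\epsilon}$}{nearly the square root of n} is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large disjointness confines the transversal gates of a stabilizer code to low levels of the Clifford hierarchy.
Bostanci and Kubica showed that the $c$-disjointness of a logical operator on $n$ qubits is NP-hard to approximate within $n^{(1-\epsilon)/(c+1)}$, and left the complexity of the disjointness itself open.
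We prove that the $c$-disjointness is NP-hard to approximate within $n^{1-\epsilon}$ for every $c$, and that the disjointness is NP-hard to approximate within $n^{1/2-\epsilon}$.
Both exponents are optimal, and both results hold for CSS codes with one logical qubit.
The proof starts from Song's hardness theorem for syndrome decoding and turns one unknown solution of low weight into many disjoint ones.
We also show that finding the disjointness is NP-complete for one logical qubit and $\Pitwo$-complete in general.
It remains $\Pitwo$-hard to approximate within any constant factor below two, whereas approximation within a factor of two is in the class AM.
\end{abstract}

\maketitle

Transversal gates keep a faulty qubit from corrupting the rest of its code block, but they cannot be universal for an error-detecting code~\cite{EK}.
For topological stabilizer codes they are confined to a level of the Clifford hierarchy~\cite{GC} set by the spatial dimension~\cite{BKo}.
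Jochym-O'Connor, Kubica and Yoder~\cite{JKY} found a restriction that needs no geometry.
For an error-detecting stabilizer code $\mathcal S$ with min-distance $d_\downarrow$ and max-distance $d_\uparrow$, the level of a transversal logical gate is at most
\begin{equation}
\label{eq_level}
M^*(\mathcal S)=\left\lfloor \log_{\Delta(\mathcal S)}(d_\uparrow/d_\downarrow)\right\rfloor+2 .
\end{equation}
Here $\Delta(\mathcal S)$ is the disjointness, which measures how thinly the representatives of each logical Pauli operator can be spread over the qubits.
Disjointness has since been used to study the localization of logical information~\cite{MSH} and the cost of universal gates with bounded error propagation~\cite{Qian}.

Bostanci and Kubica~\cite{BK} asked how hard this quantity is to compute.
They considered the $c$-disjointness of one given logical operator, an integer packing problem in which each qubit may be used $c$ times.
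For constant $c$ they proved it NP-complete, and NP-hard to approximate within $n^{(1-\epsilon)/(c+1)}$ on $n$ qubits.
This factor deteriorates as $c$ grows, while $\Delta(\mathcal S)$ involves a supremum over $c$ and a minimum over logical operators.
The hardness of $\Delta(\mathcal S)$ was therefore left open, and we know of no later progress on either problem.

More is known about problems that ask for one vector of low weight.
Finding the distance of a quantum code is hard, even approximately~\cite{KK,Kap}.
Classical syndrome decoding is NP-complete~\cite{BMT} and NP-hard to approximate within any constant~\cite{ABSS}.
A polynomial factor was recently obtained in Ref.~\cite{OpenAI}, and Song~\cite{Song} raised it to $N^{1-\epsilon}$ for length $N$; see also Ref.~\cite{Gao}.
These results do not apply directly to the disjointness.
A logical operator with only heavy representatives has small disjointness, but so may an operator with a light one, since all of its light representatives can share a qubit.

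In this work we determine the optimal hardness exponents for both quantities.
First, in Section~\ref{sec_approx} we show that it is NP-hard to tell whether the $c$-disjointness is at least $n^{1-\epsilon}$ or at most $2+\epsilon$, and whether the disjointness is at least $n^{1/2-\epsilon}$ or at most $2+\epsilon$.
These quantities always lie in $[1,n]$ and $[1,\sqrt n]$, respectively, so neither exponent can be increased.
The main step is a transformation of linear codes that spreads an unknown light word over all coordinates without lowering the minimum weight.
It follows that deciding whether the bound in Eq.~\eqref{eq_level} equals two or is of order $\log n$ is NP-hard as well.
Then, in Section~\ref{sec_exact} we show that finding the disjointness is complete for the second level of the polynomial hierarchy, and that two is the approximation factor at which this hardness ends, unless the hierarchy collapses.
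Section~\ref{sec_approx} uses Song's theorem, presently a preprint, as a black box.
Section~\ref{sec_exact} is independent of it.

\section{Preliminaries}

This section describes how we build CSS codes from classical codes, recalls the disjointness, and states the complexity results that we use.

\subsection{Stabilizer codes from labeled codes}

We ignore the phases of Pauli operators and identify a stabilizer code with its stabilizer group $\mathcal S$, given by a binary matrix of generators.
It has $n$ physical and $k\geq1$ logical qubits.
A logical Pauli operator $\overline L$ is a coset of $\mathcal S$ in the group of Pauli operators commuting with $\mathcal S$, and its elements are its representatives.
The set of non-trivial cosets is $\mathcal L$.
For a binary vector $x$ we write $|x|$ for its Hamming weight, and $X(x)$ and $Z(x)$ for the products of Pauli $X$ and $Z$ operators over its support.

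{\bf Labeled codes.---}A labeled code of length $N$ is a linear subspace $C\subseteq\F_2^N$ with a surjective linear map $\phi:C\to\F_2^k$.
We call $\phi(x)$ the label of the word $x$.
The labeled code is \emph{covered} if every coordinate lies in the support of some word with label $0$.

{\bf The associated CSS code.---}Let $R\geq2$ be an integer and let $x^{(R)}\in\F_2^{NR}$ consist of $R$ copies of $x$.
We define the CSS code~\cite{CS,Steane} $\mathcal S(C,\phi,R)$ on $n=NR$ qubits by the stabilizers
\begin{align}
&X(x^{(R)}),\quad\text{where }x\in\ker\phi,\\
&Z(z),\quad\text{where }z\cdot x^{(R)}=0\text{ for all }x\in C.
\end{align}
It encodes $\dim C-\dim\ker\phi=k$ qubits.
For $s\in\F_2^k$, the operators $X(x^{(R)})$ with $\phi(x)=s$ represent one logical operator $\overline X_s$, which is non-trivial iff $s\neq0$.
Every logical Pauli operator is the product of some $\overline X_s$ and a $Z$-type logical operator.

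\subsection{Distance, disjointness and occupation}

Let $d(\overline L)$ be the least weight of a representative of $\overline L$.
Its minimum and maximum over $\mathcal L$ are $d_\downarrow$ and $d_\uparrow$, and the code is error-detecting if $d_\downarrow>1$.
A multiset of representatives of $\overline L\in\mathcal L$ is $c$-disjoint if no qubit lies in the support of more than $c$ of its members.
The $c$-disjointness $\Delta_c(\overline L)$ is $1/c$ times the largest size of such a multiset.
As in Ref.~\cite{BK}, we set
\begin{equation}
\Delta(\overline L)=\sup_{c\geq1}\Delta_c(\overline L),\quad
\Delta(\mathcal S)=\sup_{c\geq1}\min_{\overline L\in\mathcal L}\Delta_c(\overline L).
\end{equation}

Theorem~5 and Proposition~6 of Ref.~\cite{BK} state that $\Delta(\overline L)$ is the value of the linear program
\begin{equation}
\label{eq_lp}
\max\Big\{\sum_{L\in\overline L}p_L \;\Big|\; p\geq0,\ \forall i:\!\sum_{L:\,i\in\supp L}\! p_L\leq1\Big\},
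\end{equation}
and that $\Delta(\mathcal S)=\min_{\overline L\in\mathcal L}\Delta(\overline L)$.
Normalizing $p$ gives $\Delta(\overline L)=1/\lambda(\overline L)$, where
\begin{equation}
\lambda(\overline L)=\min_\mu\max_i\Pr_{L\sim\mu}[i\in\supp L]
\end{equation}
and $\mu$ ranges over probability distributions on $\overline L$.
Following Ref.~\cite{Qian}, we call $\lambda$ the occupation.
It vanishes for the trivial logical operator.

We use three elementary inequalities,
\begin{gather}
\label{eq_chain}
1\leq\Delta_1(\overline L)\leq\Delta_c(\overline L)\leq\Delta(\overline L)\leq n/d(\overline L),\\
\label{eq_subadd}
\lambda(\overline K\,\overline L)\leq\lambda(\overline K)+\lambda(\overline L),\\
\label{eq_sqrt}
1\leq\Delta(\mathcal S)\leq\min\{d_\downarrow,\,n/d_\uparrow\}\leq\sqrt n .
\end{gather}
For Eq.~\eqref{eq_chain}, repeat a $1$-disjoint collection $c$ times, and note that the probabilities $\Pr[i\in\supp L]$ add up to at least $d(\overline L)$.
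For Eq.~\eqref{eq_subadd}, multiply random representatives of the two operators.
Equation~\eqref{eq_sqrt} goes back to Ref.~\cite{JKY}.
It holds because a non-trivial representative of weight $d_\downarrow$ meets every representative of a logical operator that anticommutes with it, so the latter has occupation at least $1/d_\downarrow$.

\begin{lemma}
\label{lemma_css}
Let $(C,\phi)$ be a labeled code of length $N$, and let $s\neq0$.
The code $\mathcal S(C,\phi,R)$ has the following properties.
\begin{enumerate}
\item[(i)] If there are $D$ words with label $s$ and pairwise disjoint supports, then $\Delta_1(\overline X_s)\geq D$.
\item[(ii)] If all words with label $s$ have weight at least $\delta N>0$, then $d(\overline X_s)\geq\delta n$ and $\Delta(\overline X_s)\leq1/\delta$.
\item[(iii)] Every non-trivial $Z$-type logical operator has $R$ pairwise disjoint representatives of weight at most $N$.
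\item[(iv)] If $(C,\phi)$ is covered, then $d_\downarrow>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Disjoint words $x$ give disjoint operators $X(x^{(R)})$, which proves (i).
Every representative of $\overline X_s$ has the form $X(x^{(R)})Z(z)$ with $\phi(x)=s$, so its weight is at least $R|x|$.
With Eq.~\eqref{eq_chain} this proves (ii).

For (iii), take a representative $Z(z)$ with $z=(z^1,\ldots,z^R)$.
Place $z^1+\cdots+z^R$ on any one of the $R$ copies and zeros on the others.
This vector has the same inner product as $z$ with every $x^{(R)}$, so it represents the same logical operator.

For (iv), the product of Pauli $Z$ operators on two copies of one coordinate is a stabilizer, and these stabilizers detect all single-qubit $X$ and $Y$ errors.
In a covered code every qubit also lies in the support of an $X$-type stabilizer, which detects a $Z$ error there.
\end{proof}

\subsection{Computational complexity and syndrome decoding}

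All reductions are deterministic polynomial-time many-one reductions.
To approximate $\Delta$ within a factor $\gamma$ is to output a number in $[\Delta/\gamma,\Delta]$.
For a constant $\gamma\geq1$ we consider the following promise problem, which for $\gamma=1$ is the exact decision problem.
\begin{quote}
\textbf{GAP-DISJOINTNESS$_\gamma$}\\
\textbf{Input}: A stabilizer code $\mathcal S$ and a positive rational number $a$.\\
\textbf{Question}: Is $\Delta(\mathcal S)\geq a$ (YES), or is $\Delta(\mathcal S)<a/\gamma$ (NO)?
\end{quote}

The class $\Pitwo$ consists of the problems that reduce to deciding sentences $\forall s\,\exists b\ \psi(s,b)$, where $\psi$ is a Boolean formula and $s,b$ are bit strings~\cite{Stock}.
A promise problem is in AM if, after one public random challenge, a prover can make a polynomial-time verifier accept with certainty on YES instances, but with probability at most $1/2$ on NO instances.
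If $\mathrm{coNP}\subseteq\mathrm{AM}$, then the polynomial hierarchy collapses~\cite{BHZ}.

\begin{theorem}[Song~\cite{Song}; see also Theorems~1.1 and~1.2 of Ref.~\cite{Gao}]
\label{thm_song}
Fix $0<\eta<1$.
Given a binary matrix $H$ with $N$ columns, a binary vector $\sigma$ and a positive integer $w$, it is NP-hard to distinguish whether $Hx=\sigma$ has a solution over $\F_2$ with $|x|\leq w$, or every solution has $|x|>N^{1-\eta}w$.
\end{theorem}

We use this theorem through the following problem.
\begin{quote}
\textbf{LIGHT WORD$_\eta$}\\
\textbf{Input}: A labeled code of length $N$ with $k=1$.\\
\textbf{Question}: Is the least weight of a word with label $1$ at most $N^\eta$ (YES), or greater than $N^{1-\eta}$ (NO)?
\end{quote}
For $0<\eta\leq1/2$ it is NP-hard, even if we require $N\geq N_0$ for a constant $N_0\geq2$.
Indeed, instances of Theorem~\ref{thm_song} with $N<N_0$, with $\sigma=0$, or with no solution can be decided directly.
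A solvable instance with $w\geq N^\eta$ must be a YES instance, as no vector has weight above $N$.
We replace each of these by a fixed instance with the same answer, taking $H$ to be the identity matrix of size $N_0$, $w=1$, and $\sigma$ of weight $1$ or $N_0$.
Now $1\leq w<N^\eta$, and we take $C=\{x\mid Hx\in\{0,\sigma\}\}$, with $\phi$ defined by $Hx=\phi(x)\sigma$.

\section{Hardness of approximating the disjointness and the \texorpdfstring{$c$}{c}-disjointness}
\label{sec_approx}

We transform an instance $(C,\phi)$ of LIGHT WORD in two steps.
The first replaces a light word by a family of light words that is spread over all coordinates.
The second makes every heavy word occupy almost half of the coordinates.
Neither step increases the length by much, and this is what yields the optimal exponents.

\subsection{Constructing the labeled code}
\label{sec_construction}

Fix an integer $t\geq9$, and let $(C,\phi)$ have length $N$ and $k=1$.
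Put $h=\lceil N^{1/t}\rceil$ and let $q$ be the power of two with $2th\leq q<4th$.
Then
\begin{equation}
\label{eq_q}
N^{1/t}\leq q<8tN^{1/t}.
\end{equation}
Choose $G\subset\F_q$ of size $h$, and identify the coordinates of $C$ with a subset $I$ of the grid $G^t\subset\F_q^t$.

{\bf Spreading.---}Let $y$ be a binary vector indexed by the points of $\F_q^t$.
We say that $y$ \emph{simulates} $x\in C$ if
\begin{equation}
\label{eq_sim}
\sum_{u\in\F_q^t}y_uf(u)=\sum_{i\in I}x_if(i)
\end{equation}
for every polynomial $f$ in $t$ variables over $\F_q$ of total degree at most $q-2$.
For $i\in I$, let $e_i$ be the interpolation polynomial of degree at most $h-1$ in each variable that equals $1$ at $i$ and $0$ on the rest of $G^t$.
Taking $f=e_i$ in Eq.~\eqref{eq_sim} shows that $y$ determines $x$ linearly.

Let $C'$ be the space of all $y$ that simulate some $x\in C$, and put $\phi'(y)=\phi(x)$.
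Every $x$, padded with zeros, simulates itself.
Hence $(C',\phi')$ is a labeled code of length $q^t$.

{\bf Amplification.---}The second step is the expander-based distance amplification of Ref.~\cite{ABNNR}.
For both the expander and the inner code we use a small-bias construction of the kind given in Ref.~\cite{AGHP}.
Write $\omega(\xi)=(1,\xi,\ldots,\xi^{t-1})$.
The \emph{window} at $u\in\F_q^t$ is the list
\begin{equation}
W_u=\big(u+\alpha\,\omega(\xi)\big)_{(\alpha,\xi)\in\F_q^2}
\end{equation}
of $q^2$ points, with repetitions and in a fixed order.
The window $W_u$ contains $u$, and each point belongs to at most $q^2$ windows.
We say that $y$ \emph{hits} $W_u$ if $W_u$ contains a point of $\supp y$.
Let $g_{y,u}\in\F_2[T]$ be the polynomial of degree less than $q^2$ whose coefficients are the bits of $y$ along $W_u$.

For another binary vector $\beta$ indexed by $\F_q^t$, define
\begin{equation}
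\Enc(y,\beta)_{u,\theta,\zeta}=\Tr\big(\theta\,g_{y,u}(\zeta)\big)+\beta_u,
\end{equation}
where $u\in\F_q^t$, $\theta,\zeta\in\F_{q^3}$, and $\Tr$ denotes the field trace to $\F_2$.
The $q^6$ coordinates with a given $u$ form the block $u$.
If $y$ does not hit $W_u$, then all entries of this block equal $\beta_u$.
If it does, then $g_{y,u}$ is non-zero and has fewer than $q^2$ roots.
For every other $\zeta$, exactly half of the values of $\theta$ give the entry $1$, whatever $\beta_u$ is.
Thus
\begin{equation}
\label{eq_block}
y\text{ hits }W_u\ \Longrightarrow\ |\text{block }u|\geq\tfrac12(1-1/q)\,q^6 .
\end{equation}
In particular, the linear map $\Enc$ is injective.

Let $C''$ consist of the words $\Enc(y,\beta)$ with $y\in C'$ and arbitrary $\beta$, and put $\phi''(\Enc(y,\beta))=\phi'(y)$.
This is a labeled code of length $q^{t+6}$.
The words $\Enc(0,\beta)$ show that it is covered.

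For fixed $t$ the construction takes polynomial time.
The fields have polynomial size by Eq.~\eqref{eq_q}, so they can be built by exhaustive search.
It suffices to impose Eq.~\eqref{eq_sim} for at most $q^t$ monomials, each of which gives $\log_2q$ binary linear equations in $(x,y)$.
Gaussian elimination then yields bases of $C'$ and $C''$ together with their labels.

\subsection{Relating disjoint words to the minimum weight}

The first lemma says that spreading never lowers the weight, yet lets a light word move freely.
Part (i) bounds a weight from below by the rank of a moment matrix, a device that also appears in Song's proof~\cite{Song,Gao}.
Part (ii) uses the recovery of a polynomial from its values on a line~\cite{BF}.

\begin{lemma}
\label{lemma_spread}
Let $x\in C$.
\begin{enumerate}
\item[(i)] If $y$ simulates $x$, then $|y|\geq|x|$.
\item[(ii)] There are vectors $y^v$, indexed by $v\in\F_q^t$, that simulate $x$ and have weight at most $q|x|$, such that each point lies in $\supp y^v$ for at most $q|x|$ indices $v$.
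\end{enumerate}
\end{lemma}

\begin{proof}
For (i), consider the matrix over $\F_q$ with entries
\begin{equation}
B_{ij}=\sum_{u\in\supp y}e_i(u)e_j(u),\qquad i,j\in I.
\end{equation}
It is a sum of $|y|$ matrices of rank at most one, so its rank is at most $|y|$.
The polynomial $e_ie_j$ has total degree at most $2t(h-1)\leq q-2$, so Eq.~\eqref{eq_sim} gives
\begin{equation}
B_{ij}=\sum_{l\in I}x_le_i(l)e_j(l)=x_i\delta_{ij}.
\end{equation}
Hence the rank of $B$ equals $|x|$.

For (ii), let $\mathbf 1_u$ be the binary vector supported on the single point $u$, and define
\begin{equation}
y^v=\sum_{i\in\supp x}\ \sum_{\alpha\in\F_q\setminus\{0\}}\mathbf 1_{i+\alpha v}\pmod 2.
\end{equation}
Its weight is at most $(q-1)|x|$.
If $f$ has total degree at most $q-2$, then so does the polynomial $\alpha\mapsto f(i+\alpha v)$.
The power sums $\sum_{\alpha\in\F_q}\alpha^j$ vanish for $0\leq j\leq q-2$, so the values of this polynomial add up to zero.
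In characteristic two this reads
\begin{equation}
\sum_{\alpha\neq0}f(i+\alpha v)=f(i).
\end{equation}
Summing over $i\in\supp x$ shows that $y^v$ simulates $x$.
Finally, $u\in\supp y^v$ requires $v=\alpha^{-1}(u-i)$ for some $i\in\supp x$ and $\alpha\neq0$, which leaves at most $(q-1)|x|$ choices of $v$.
\end{proof}

\begin{lemma}
\label{lemma_yes}
If $C$ has a word with label $1$ and weight at most $N^{1/t}$, then $C''$ has $q^{t-8}$ words with label $1$ and pairwise disjoint supports.
\end{lemma}

\begin{proof}
The given word has weight at most $q$ by Eq.~\eqref{eq_q}.
Take the vectors $y^v$ that Lemma~\ref{lemma_spread}(ii) provides for it.
Each of them has label $1$, so it is non-zero and hits some window.
Each has weight at most $q^2$, so it hits at most $q^4$ windows.
Conversely, a window has at most $q^2$ points, so it is hit for at most $q^4$ indices $v$.

Now repeatedly select a remaining index $v$, and discard all $v'$, including $v$, for which $y^{v'}$ and $y^v$ hit a common window.
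Each round discards at most $q^8$ of the $q^t$ indices, so at least $q^{t-8}$ are selected.
The word $\Enc(y^v,0)$ vanishes outside the blocks whose windows are hit by $y^v$.
The selected indices therefore give pairwise disjoint words with label $1$.
\end{proof}

\begin{lemma}
\label{lemma_no}
If every word of $C$ with label $1$ has weight greater than $N^{1-1/t}$, then every word of $C''$ with label $1$ has weight at least $\frac12(1-\kappa_t/q)\,q^{t+6}$, where $\kappa_t=1+t^2(8t)^{t-1}$.
\end{lemma}

\begin{proof}
Let $\Enc(y,\beta)$ have label $1$, and put $\rho=|y|/q^t$.
Lemma~\ref{lemma_spread}(i) and Eq.~\eqref{eq_q} give $|y|>(q/8t)^{t-1}$, that is,
\begin{equation}
\label{eq_rho}
1/\rho<(8t)^{t-1}q.
\end{equation}

We show that $y$ hits almost every window.
View $y$ as a real function on $\F_q^t$ with values $0$ and $1$, and let $\tilde y(u)$ be its average over the list $W_u$.
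The characters $\chi_b(u)=(-1)^{\Tr(b\cdot u)}$, with $b\in\F_q^t$, are eigenvectors of the averaging map $y\mapsto\tilde y$.
Their eigenvalues are
\begin{equation}
\frac1{q^2}\sum_{\alpha,\xi}(-1)^{\Tr(\alpha\,b\cdot\omega(\xi))}=\Pr_\xi\,[\,b\cdot\omega(\xi)=0\,].
\end{equation}
For $b\neq0$ this lies in $[0,t/q]$, because $b\cdot\omega(\xi)$ is a non-zero polynomial in $\xi$ of degree less than $t$.
Both $y$ and $y^2$ have mean $\rho$, so Parseval's identity gives
\begin{equation}
\frac1{q^t}\sum_u\big(\tilde y(u)-\rho\big)^2\leq\frac{t^2}{q^2}\,\rho .
\end{equation}
Each window that is not hit contributes $\rho^2$ to the sum.
By Eq.~\eqref{eq_rho}, the fraction of such windows is at most
\begin{equation}
t^2/(q^2\rho)\leq(\kappa_t-1)/q.
\end{equation}
Applying Eq.~\eqref{eq_block} to the other windows proves the claim.
\end{proof}

\subsection{Completing the reduction}

We can now prove our main result.

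\begin{theorem}
\label{thm_main}
Fix $0<\epsilon<1/2$.
The following problems are NP-hard, even for error-detecting CSS codes $\mathcal S$ that encode one logical qubit into $n$ physical qubits.
\begin{enumerate}
\item[(a)] Given $\mathcal S$ and $\overline L\in\mathcal L$, distinguish whether $\Delta_c(\overline L)\geq n^{1-\epsilon}$ for all $c$, or $\Delta_c(\overline L)\leq2+\epsilon$ for all $c$.
\item[(b)] Given $\mathcal S$, distinguish whether $\Delta(\mathcal S)\geq n^{1/2-\epsilon}$ or $\Delta(\mathcal S)\leq2+\epsilon$.
\end{enumerate}
Consequently, it is NP-hard to approximate the $c$-disjointness within $n^{1-\epsilon}$, for any $c$, constant or not, and to approximate the disjointness within $n^{1/2-\epsilon}$.
\end{theorem}

\begin{proof}
Let $t=\lceil15/\epsilon\rceil$.
Take an instance of LIGHT WORD$_{1/t}$ of length $N\geq N_0$, construct $(C'',\phi'')$ as in Section~\ref{sec_construction}, and put $D=q^{t-8}$.
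Since $q\geq N^{1/t}$, we can choose the constant $N_0$ so that
\begin{equation}
\tfrac12(1-\kappa_t/q)\geq1/(2+\epsilon).
\end{equation}
The reduction outputs $\mathcal S=\mathcal S(C'',\phi'',R)$, with $R=2$ and $\overline L=\overline X_1$ for (a), and with $R=D$ for (b).
This code has polynomial size and one logical qubit, and it is error-detecting by Lemma~\ref{lemma_css}(iv).

For a NO instance, Lemmas~\ref{lemma_no} and~\ref{lemma_css}(ii) give
\begin{equation}
\label{eq_no}
d(\overline X_1)\geq n/(2+\epsilon),\qquad\Delta(\overline X_1)\leq2+\epsilon .
\end{equation}
Both $\Delta_c(\overline X_1)$ and $\Delta(\mathcal S)$ are at most $\Delta(\overline X_1)$, as required.

For a YES instance, Lemmas~\ref{lemma_yes} and~\ref{lemma_css}(i) give pairwise disjoint $X$-type representatives $K_1,\ldots,K_D$ of $\overline X_1$.
In case (a) we have $n=2q^{t+6}\leq q^{t+7}$, so for every $c$
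\begin{equation}
\Delta_c(\overline X_1)\geq D\geq n^{1-15/(t+7)}\geq n^{1-\epsilon}.
\end{equation}
In case (b), Lemma~\ref{lemma_css}(iii) also gives pairwise disjoint representatives $L_1,\ldots,L_D$ of the $Z$-type logical operator.
The products $K_1L_1,\ldots,K_DL_D$ form a $2$-disjoint collection for the third non-trivial logical operator.
All three operators thus have $2$-disjointness at least $D/2$.
Since $n=q^{2t-2}$, we obtain
\begin{equation}
\label{eq_yes}
\Delta(\mathcal S)\geq D/2\geq q^{t-9}=n^{1/2-4/(t-1)}\geq n^{1/2-\epsilon}.
\end{equation}

For the last claim, apply (a) and (b) with $\epsilon/2$ in place of $\epsilon$, and enlarge $N_0$ so that $n^{\epsilon/2}>3$.
An approximation within the stated factor is then above $3$ on YES instances and below $3$ on NO instances.
\end{proof}

By Eqs.~\eqref{eq_chain} and~\eqref{eq_sqrt}, the constant output $1$ approximates the $c$-disjointness within $n$ and the disjointness within $n^{1/2}$.
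Both exponents in Theorem~\ref{thm_main} are therefore optimal.
We remark that the original definition of the disjointness~\cite{JKY} uses sets instead of multisets, which can only lower its value.
The $2$-disjoint collections above have distinct members, so part (b) holds for that definition too.

The hardness extends to the bound on transversal gates for which the disjointness was introduced.

\begin{proposition}
\label{prop_level}
For error-detecting CSS codes with one logical qubit, it is NP-hard to distinguish whether $M^*(\mathcal S)=2$ or $M^*(\mathcal S)\geq\frac14\log_2n$.
\end{proposition}

\begin{proof}
Use the reduction for Theorem~\ref{thm_main}(b) with $\epsilon=1/10$.
For a YES instance, $\Delta(\mathcal S)\geq n^{2/5}$, and Eq.~\eqref{eq_sqrt} gives
\begin{equation}
1\leq d_\uparrow/d_\downarrow\leq n/\Delta(\mathcal S)^2<\Delta(\mathcal S).
\end{equation}
Hence $M^*(\mathcal S)=2$.
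For a NO instance, Eq.~\eqref{eq_no} gives $\Delta(\mathcal S)\leq3$ and $d_\uparrow\geq n/3$, while Lemma~\ref{lemma_css}(iii) gives $d_\downarrow\leq n/D$.
The parameters satisfy $D\geq n^{2/5}$, as in Eq.~\eqref{eq_yes}.
Thus
\begin{equation}
M^*(\mathcal S)\geq\log_3(D/3)+1\geq\tfrac25\log_3n\geq\tfrac14\log_2n,
\end{equation}
which completes the proof.
\end{proof}

This gap is optimal up to a constant factor.
In an error-detecting code, either the stabilizers restrict to the whole Pauli group on a given qubit, or some single-qubit Pauli operator on it is a stabilizer.
A uniformly random representative of a logical operator acts on that qubit with probability $3/4$ or $1/2$, respectively.
Hence $\Delta(\mathcal S)\geq4/3$ and $M^*(\mathcal S)\leq\log_{4/3}n+2$.

\section{Disjointness and the polynomial hierarchy}
\label{sec_exact}

When $k$ is large, the disjointness is a minimum over exponentially many logical operators.
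In this section we show that this minimum raises the complexity of the problem by one level of the polynomial hierarchy, and that for approximation within a factor of two it can be replaced by a random choice.

\subsection{Short certificates}

\begin{lemma}
\label{lemma_certificate}
For every $\overline L\in\mathcal L$ there is a positive integer $c\leq n^{n/2}$ and a $c$-disjoint collection of size $c\Delta(\overline L)$ with at most $n$ distinct members.
Deciding whether $\Delta(\overline L)\geq a$ is in NP.
\end{lemma}

\begin{proof}
Every representative has non-empty support, so the feasible region of Eq.~\eqref{eq_lp} is a polytope with $p_L\leq1$.
Take an optimal vertex and let $r$ be the number of its non-zero variables.
They are determined by $r$ linearly independent tight qubit constraints.
Thus $r\leq n$, and these variables solve a system $Ap=(1,\ldots,1)^{\mathrm T}$ for an $r\times r$ matrix $A$ of zeros and ones that is invertible over the reals.
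Put $c=|\det A|$.
Hadamard's inequality gives $c\leq n^{n/2}$, and by Cramer's rule the numbers $cp_L$ are integers.
We use them as multiplicities.

The certificate lists $c$, the $r$ representatives and their multiplicities in binary.
It has polynomial size and can be checked by Gaussian elimination and integer arithmetic.
\end{proof}

Lemma~\ref{lemma_certificate} improves the bound $c\leq2^{\poly(n2^{n-k})}$ from Theorem~5 of Ref.~\cite{BK}.

\subsection{Constructing a code from a quantified formula}
\label{sec_table}

Consider a sentence $\forall s'\,\exists b\ \psi(s',b)$.
Add a universal variable $s_1$ and replace $\psi$ by $\neg s_1\vee\psi$, which does not change the truth value.
Introducing a variable for each gate, and using $y_i^2=y_i$ for linear terms, we express the new formula as a system
\begin{equation}
\label{eq_quadratic}
\sum_{i,j=1}^mA^{(r)}_{ij}y_iy_j=\tau^{(r)}\quad\text{for all }r
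\end{equation}
over $\F_2$, in which $y_1,\ldots,y_k$ are the universal variables.
Call $s\in\F_2^k$ \emph{extendable} if some solution begins with $s$.
Then $0$ is extendable, and the sentence is true iff every $s$ is extendable.

We encode solutions in a table of polynomial values with linear checks on its moments, in the spirit of Refs.~\cite{OpenAI,Song}.
Let $\ell=m+1$, and let $q>\ell^2$ be a power of two.
For $y\in\F_2^m$ and $u_0,v_0,Y_{ij}\in\F_q$, where $0\leq i,j\leq m$, define
\begin{gather}
U(T)=u_0+\sum_{i=1}^my_iT^i,\quad V(T)=v_0+\sum_{j=1}^my_jT^{\ell j},\\
P(T)=\sum_{i,j=0}^mY_{ij}T^{i+\ell j}.
\end{gather}
The polynomials $U$, $V$, $UV$ and $P$ have degree less than $\ell^2$.
The exponents $i+\ell j$ are distinct, so $P=UV$ implies $Y_{ij}=y_iy_j$ for all $i,j\geq1$.

Let $C$ consist of the binary vectors $x$, indexed by $(p,u,v)\in\F_q^3$, for which there are $\pi\in\F_2$ and $y,u_0,v_0,Y$ as above such that
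\begin{gather}
\label{eq_linearized}
\sum_{i,j=1}^mA^{(r)}_{ij}Y_{ij}=\pi\tau^{(r)},\\
\label{eq_moments}
\sum_{u,v}x_{p,u,v}\,(1,u,v,uv)=\big(\pi,U(p),V(p),P(p)\big)
\end{gather}
for all $r$ and all $p\in\F_q$.
These conditions are linear over $\F_2$, so a basis of $C$ can be computed in time polynomial in $q$ and the size of the system.
Equation~\eqref{eq_moments} determines $U$, and hence $y$, linearly from $x$.
We set $\phi(x)=(y_1,\ldots,y_k)$, and address the surjectivity of $\phi$ below.

\begin{lemma}
\label{lemma_table}
If $s$ is extendable, then there are $q^2$ words with label $s$ whose supports partition $\F_q^3$.
Otherwise, every word with label $s$ has weight at least $2(q-\ell^2)$.
\end{lemma}

\begin{proof}
Let $y$ be a solution that begins with $s$.
For each $(u_0,v_0)\in\F_q^2$, let $x$ be the indicator vector of the curve
\begin{equation}
\{(p,U(p),V(p))\mid p\in\F_q\}.
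\end{equation}
It satisfies Eqs.~\eqref{eq_linearized} and~\eqref{eq_moments} with $\pi=1$ and $P=UV$.
Each point of $\F_q^3$ lies on exactly one of these $q^2$ curves.

Conversely, suppose that $x\in C$ has label $s$ and weight less than $2(q-\ell^2)$.
Then for more than $\ell^2$ values of $p$ the slice $(x_{p,u,v})_{u,v}$ has weight at most one.
By Eq.~\eqref{eq_moments}, the weight of every slice has parity $\pi$.
If $\pi=0$, then these slices vanish and $U$ has more than $\ell^2$ roots.
Thus $U=0$ and $s=0$, which is extendable.
If $\pi=1$, then each of these slices has exactly one non-zero entry, and Eq.~\eqref{eq_moments} gives $P(p)=U(p)V(p)$ there.
Thus $P=UV$, and Eq.~\eqref{eq_linearized} says that $y$ solves Eq.~\eqref{eq_quadratic}.
Again $s$ is extendable.
\end{proof}

\subsection{A threshold at the factor of two}

The next theorem has a classical counterpart.
The covering radius problem for linear codes is $\Pitwo$-complete~\cite{McL}.
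Guruswami, Micciancio and Regev~\cite{GMR} showed that it is $\Pitwo$-hard to approximate within some constant factor, and that the factor of two is in AM.
Part (c) below adapts their protocol, and part (a) shows that for the disjointness its factor is tight.

\begin{theorem}
\label{thm_threshold}
The problem GAP-DISJOINTNESS$_\gamma$ is
\begin{enumerate}
\item[(a)] $\Pitwo$-complete for every constant $1\leq\gamma<2$,
\item[(b)] NP-complete for every constant $1\leq\gamma<2$ when restricted to codes with one logical qubit,
\item[(c)] in AM for $\gamma\geq2$, and hence not $\Pitwo$-hard unless the polynomial hierarchy collapses.
\end{enumerate}
The hardness claims hold for error-detecting CSS codes.
\end{theorem}

\begin{proof}
We have $\Delta(\mathcal S)\geq a$ iff for every $\overline L\in\mathcal L$ there exists a certificate of $\Delta(\overline L)\geq a$ as in Lemma~\ref{lemma_certificate}.
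Each $\overline L$ is specified by $2n$ bits, so the problem is in $\Pitwo$.
For one logical qubit three certificates suffice, so it is in NP.

For hardness, construct $(C,\phi)$ as in Section~\ref{sec_table}, with $q$ the least power of two above $(2\ell^2+2)\lceil1/(2-\gamma)\rceil$.
This choice ensures that
\begin{equation}
\label{eq_gamma}
2(q-\ell^2)>\gamma(q+1).
\end{equation}
If $\phi$ is not surjective, which can be checked by Gaussian elimination, then the sentence is false by Lemma~\ref{lemma_table} and we output a fixed NO instance.
Otherwise we output
\begin{equation}
\mathcal S=\mathcal S(C,\phi,q^3),\qquad a=q^3/(q+1).
\end{equation}
Since $0$ is extendable, Lemma~\ref{lemma_table} shows that $(C,\phi)$ is covered, so $\mathcal S$ is error-detecting.

Suppose that the sentence is true.
By Lemmas~\ref{lemma_table} and~\ref{lemma_css}, every $\overline X_s$ has occupation at most $q^{-2}$, and every $Z$-type logical operator has occupation at most $q^{-3}$.
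By Eq.~\eqref{eq_subadd}, all occupations are at most $q^{-2}+q^{-3}=1/a$, so $\Delta(\mathcal S)\geq a$.
Suppose instead that the sentence is false.
Then some $s\neq0$ is not extendable, and the same lemmas together with Eq.~\eqref{eq_gamma} give
\begin{equation}
\Delta(\mathcal S)\leq\Delta(\overline X_s)\leq\frac{q^3}{2(q-\ell^2)}<\frac a\gamma .
\end{equation}
This proves (a).
A sentence without universal variables is an instance of SAT, and for it the construction has $k=1$.
This proves (b).

For (c), the verifier draws $\overline K$ uniformly from all $4^k$ logical Pauli operators.
It accepts if $\overline K$ is trivial or the prover supplies a certificate of $\Delta(\overline K)\geq a$.
On a YES instance the prover always succeeds.
On a NO instance some $\overline L$ has $\lambda(\overline L)>2/a$, and Eq.~\eqref{eq_subadd} gives
\begin{equation}
\lambda(\overline K)+\lambda(\overline K\,\overline L)\geq\lambda(\overline L)>2/a
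\end{equation}
for every $\overline K$.
Each pair $\{\overline K,\overline K\,\overline L\}$ thus contains an operator of occupation above $1/a$, which is non-trivial and has no certificate.
The verifier accepts with probability at most $1/2$.
If the problem were $\Pitwo$-hard, it would follow that $\mathrm{coNP}\subseteq\mathrm{AM}$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm_main} raises the hardness factor for the $c$-disjointness from $n^{(1-\epsilon)/(c+1)}$ to $n^{1-\epsilon}$, and gives the factor $n^{1/2-\epsilon}$ for the disjointness.
Unless $\mathrm P=\mathrm{NP}$, no efficient algorithm for general stabilizer codes beats the trivial estimates by a fixed power of $n$.
Theorem~\ref{thm_threshold} determines the complexity of the exact problem left open in Ref.~\cite{BK}.
It also shows that lower bounds on $\Delta(\mathcal S)$ cannot always have short certificates unless the polynomial hierarchy collapses, although they do for each logical operator separately.

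Our reductions place no bound on the weight of the stabilizer generators, so the best approximation factors for low-density parity-check codes and for geometrically local codes remain unknown.
Moreover, Proposition~\ref{prop_level} concerns the bound in Eq.~\eqref{eq_level}, which need not be attained.
It shows that this way of excluding transversal non-Clifford gates is intractable in the worst case, but it does not show that deciding whether such a gate exists is hard.

\begin{thebibliography}{99}

\bibitem{EK} B. Eastin and E. Knill, Restrictions on transversal encoded quantum gate sets, Phys. Rev. Lett. \textbf{102}, 110502 (2009).

\bibitem{GC} D. Gottesman and I. L. Chuang, Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations, Nature \textbf{402}, 390 (1999).

\bibitem{BKo} S. Bravyi and R. K\"onig, Classification of topologically protected gates for local stabilizer codes, Phys. Rev. Lett. \textbf{110}, 170503 (2013).

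\bibitem{JKY} T. Jochym-O'Connor, A. Kubica, and T. J. Yoder, Disjointness of stabilizer codes and limitations on fault-tolerant logical gates, Phys. Rev. X \textbf{8}, 021047 (2018).

\bibitem{MSH} J. Mackeprang, H. Sharma, and J. Helsen, Logical information localisation in stabiliser codes via single-qubit measurements, arXiv:2609.39980.

\bibitem{Qian} Q. Qian, X. Huang, X. Hao, Y. Shi, Y. Chen, and A. Yuille, Universal logical gates with bounded error propagation in stabilizer codes, arXiv:2612.50099.

\bibitem{BK} J. Bostanci and A. Kubica, Finding the disjointness of stabilizer codes is NP-complete, arXiv:2108.04738 (2021).

\bibitem{KK} U. Kapshikar and S. Kundu, On the hardness of the minimum distance problem of quantum codes, IEEE Trans. Inf. Theory \textbf{69}, 6293 (2023).

\bibitem{Kap} U. Kapshikar, Hardness of approximating quantum code distance beyond $\sqrt N$, arXiv:2609.33956.

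\bibitem{BMT} E. R. Berlekamp, R. J. McEliece, and H. C. A. van Tilborg, On the inherent intractability of certain coding problems, IEEE Trans. Inf. Theory \textbf{24}, 384 (1978).

\bibitem{ABSS} S. Arora, L. Babai, J. Stern, and Z. Sweedyk, The hardness of approximate optima in lattices, codes, and systems of linear equations, J. Comput. Syst. Sci. \textbf{54}, 317 (1997).

\bibitem{OpenAI} OpenAI, report released on August 1, 2026, Chap.~7 (polynomial-factor hardness of the closest vector problem).

\bibitem{Song} Z. Song, Hardness of Euclidean closest vector within $n^{1/2-\epsilon}$ and binary nearest codeword within $n^{1-\epsilon}$, Cryptology ePrint Archive, Paper 2026/1655.

\bibitem{Gao} S. Gao, Mathematics and efficiency of Song's CVP hardness reduction, arXiv:2610.39211.

\bibitem{CS} A. R. Calderbank and P. W. Shor, Good quantum error-correcting codes exist, Phys. Rev. A \textbf{54}, 1098 (1996).

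\bibitem{Steane} A. Steane, Multiple-particle interference and quantum error correction, Proc. R. Soc. Lond. A \textbf{452}, 2551 (1996).

\bibitem{Stock} L. J. Stockmeyer, The polynomial-time hierarchy, Theor. Comput. Sci. \textbf{3}, 1 (1976).

\bibitem{BHZ} R. B. Boppana, J. H{\aa}stad, and S. Zachos, Does co-NP have short interactive proofs?, Inf. Process. Lett. \textbf{25}, 127 (1987).

\bibitem{ABNNR} N. Alon, J. Bruck, J. Naor, M. Naor, and R. M. Roth, Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs, IEEE Trans. Inf. Theory \textbf{38}, 509 (1992).

\bibitem{AGHP} N. Alon, O. Goldreich, J. H{\aa}stad, and R. Peralta, Simple constructions of almost $k$-wise independent random variables, Random Struct. Algorithms \textbf{3}, 289 (1992).

\bibitem{BF} D. Beaver and J. Feigenbaum, Hiding instances in multioracle queries, in \emph{Proc. STACS 1990}, p.~37.

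\bibitem{McL} A. M. McLoughlin, The complexity of computing the covering radius of a code, IEEE Trans. Inf. Theory \textbf{30}, 800 (1984).

\bibitem{GMR} V. Guruswami, D. Micciancio, and O. Regev, The complexity of the covering radius problem, Comput. Complexity \textbf{14}, 90 (2005).

\end{thebibliography}

\end{document}
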